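\documentclass[a4paper, 11pt, twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Oint}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[An eigenvalue obstruction to Hopf orders]{An eigenvalue obstruction to the existence of Hopf orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cuadra and Meir that the semisimple Hopf algebras $\B_{p,q}(\zeta)$ of Galindo and Natale have no Hopf order over a number ring. We exhibit a linear operator that would preserve such an order and that has $q-q/p$ as an eigenvalue. The argument works over every subring of the base field, and so it covers the complex case directly.
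\end{abstract}
\maketitle

\section*{Introduction}

The group ring $\Z G$ of a finite group $G$ is a Hopf order of $\Co G$, and Frobenius' theorem on the degrees of the irreducible representations of $G$ rests on this integral structure. Larson \cite{L} showed that a Hopf order over a number ring gives the same divisibility, known as Kaplansky's sixth conjecture, for any complex semisimple Hopf algebra. Cuadra and Meir \cite{CM1} discovered that such an order need not exist. \par\smallskip

Their examples are the Hopf algebras $\B_{p,q}(\zeta)$ of Galindo and Natale \cite{GN}. Here $p$ and $q$ are primes with $p \mid q-1$, $\zeta$ is a primitive $p$-th root of unity in the base field $K$, and $\B_{p,q}(\zeta)$ is a Drinfel'd twist of the group algebra of $N \times N$, where $N=\Z_q \rtimes \Z_p$. For a number field $K$ and a Dedekind domain $R$ with $\Oint_K \subseteq R \subset K$, they prove that a Hopf order over $R$ can exist only if $1/p \in R$, see \cite[Theorem 2.3]{CM1}. The purpose of this note is to give a simpler proof of that theorem. We obtain it for any field $K$ of characteristic zero containing $\zeta$ and any subring $R$ of $K$ (Theorem \ref{main}). The statement over the complex numbers, \cite[Corollary 2.4]{CM1}, is then a special case. \par\smallskip

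The proof in \cite{CM1} relies on dual orders and on the passage of orders to Hopf subalgebras and quotients. Through a chain of products of translated characters, it constructs $p$ orthogonal idempotents in the dual of every Hopf order of $KN$. After adjoining a $q$-th root of unity, it identifies a Hopf subalgebra of $\B_{p,q}(\zeta)$ with $(KN)^*$. It then applies the construction to this subalgebra and to a quotient, and pairs the results. Later non-existence theorems \cite{CM2, CCM, CM3}, which concern other groups, start from cocharacters attached to double cosets. Masut's thesis \cite{Ma} also treats twists for certain direct products; we know that part only from its abstract and have not compared the arguments. \par\smallskip

In \cite{CM1, CM2, CCM, CM3} much of the effort goes into finding elements that must lie in the order. We avoid this step by looking for an eigenvector, which does not have to lie in the order. Take the permutation character of $N$ on $\Z_q$, translate it once, and pull it back along the two projections $N \times N \to N$. The resulting functionals $\lambda$ and $\mu$ act on $\B_{p,q}(\zeta)$, through the comultiplication, by operators $T_\lambda$ and $T_\mu$. If $R$ is integrally closed in $K$, as we may assume, these operators preserve every Hopf order. One of the generators $b$ of the group satisfies
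$$T_\mu T_\lambda(b)=\Big(q-\frac{q}{p}\Big)b,$$
and the theorem follows. Dual orders, cocharacters, Hopf subalgebras, the antipode, field extensions and the module theory of Dedekind domains are not needed. We use only the Cayley--Hamilton theorem and the basic properties of integral closure. \par\smallskip

Several ingredients come from earlier work. The permutation character and its translates, the first projection, and the integrality of characters on an order are all used in \cite{CM1}. For Hopf orders over the rings considered there, Lemma \ref{translate} below is a consequence of \cite[Proposition 1.2]{CM1}; we give it a direct proof. Operators obtained by applying a functional to one leg of the comultiplication occur in \cite{CM1} and \cite{CCM}, and the form \eqref{twist} of the twist appears in \cite{CM3}. Our contribution is the use of the two projections together and the eigenvalue computation. \par\smallskip

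Section 1 fixes the terminology and recalls the integrality of eigenvalues. Section 2 contains the lemma on group algebras, the definition of $\B_{p,q}(\zeta)$, and the proof of the theorem.

\section{Preliminaries}

In what follows $K$ is a field of characteristic zero, $R$ is a subring of $K$, and $H$ is a finite dimensional Hopf algebra over $K$ with comultiplication $\Delta$. The elements of $K$ that are integral over $R$ form a ring $\overline{R}$, which is integrally closed in $K$, see \cite[Corollaries 5.3 and 5.5]{AM}.

\subsection{Drinfel'd twist}
A twist for $H$ is an invertible element $J \in H \otimes H$ satisfying the normalized $2$-cocycle identity, see \cite[Subsection 1.1]{CM1}. It defines a Hopf algebra $H_J$ with the same multiplication as $H$ and with comultiplication $\Delta_J(h)=J\Delta(h)J^{-1}$. Nothing else about $H_J$ will be used.

\subsection{Hopf orders}
A \emph{Hopf order} of $H$ over $R$ is a finitely generated projective $R$-submodule $X$ of $H$ which is closed under the Hopf algebra operations and for which the natural map $X \otimes_R K \to H$ is bijective. We need only part of this definition. Call an $R$-submodule $X$ of $H$ \emph{stable} if it is finitely generated, spans $H$ over $K$, satisfies $XX \subseteq X$, and every element of $\Delta(X)$ is a sum of tensors $x \otimes x'$ with $x,x' \in X$. Hopf orders are stable. So is the image of a stable submodule under a surjective bialgebra map, since each of the four conditions passes to the image. \par\smallskip

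For $\varphi \in H^*$ define the operator
$$T_\varphi=(\id \otimes \varphi)\Delta:H \to H.$$
If $X$ is stable and $\varphi(X) \subseteq R$, then $T_\varphi(X) \subseteq X$. We will combine this observation with the following standard fact.

\begin{lemma}\label{eigen}
Let $X$ be a finitely generated $R$-submodule that spans $H$, and let $T:H \to H$ be a $K$-linear map with $T(X) \subseteq X$. Then $m(T)=0$ for some monic polynomial $m$ with coefficients in $R$. In particular, the eigenvalues of $T$ are integral over $R$.
\end{lemma}

\begin{proof}
Choose generators $x_1,\ldots,x_k$ of $X$ and write $T(x_i)=\sum_j c_{ij}x_j$ with $c_{ij} \in R$. Let $m$ be the characteristic polynomial of the matrix $(c_{ij})$. By the Cayley--Hamilton theorem, $m(T)$ kills every $x_i$, and these elements span $H$.
\end{proof}

\section{Non-existence of Hopf orders}

\subsection{Orders of group algebras}
All we need to know about group algebras is that the translates of a character take integral values on a stable submodule.

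\begin{lemma}\label{translate}
Assume that $R$ is integrally closed in $K$. Let $N$ be a finite group, $\psi:KN \to K$ the character of a finite dimensional representation of $N$ over $K$, and $Y$ a stable $R$-submodule of $KN$. Then $\psi(ny) \in R$ for all $n \in N$ and $y \in Y$.
\end{lemma}

\begin{proof}
Let $y \in Y$. Left multiplication by $y$ preserves $Y$, so $y$ satisfies a monic polynomial over $R$ by Lemma \ref{eigen}. The trace $\psi(y)$ is a sum of roots of this polynomial, and hence it is integral over $R$. Thus $\psi(Y) \subseteq R$. \par\smallskip

Now fix $y \in Y$ and put $\varphi(h)=\psi(hy)$ for $h \in KN$. We have $\varphi(Y) \subseteq \psi(Y) \subseteq R$, so $T_\varphi$ preserves $Y$. For $n \in N$ the equality $\Delta(n)=n \otimes n$ gives $T_\varphi(n)=\psi(ny)\,n$. By Lemma \ref{eigen}, the eigenvalue $\psi(ny)$ lies in $R$.
\end{proof}

\subsection{The Hopf algebra $\B_{p,q}(\zeta)$}
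Fix primes $p$ and $q$ with $p \mid q-1$ and an element $r$ of order $p$ in $\Z_q^\times$. We realize $N=\Z_q \rtimes \Z_p$ as the group of permutations of $\Z_q=\Z/q\Z$ generated by
$$s:z \mapsto rz \qquad \text{and} \qquad t:z \mapsto z+1.$$
Then $sts^{-1}=t^r$. Let $G=N \times N$. In the notation of \cite{CM1}, its generators are
$$\sigma=(s,1), \qquad a=(t,1), \qquad \tau=(1,s), \qquad b=(1,t).$$
Let $\zeta \in K$ be a primitive $p$-th root of unity. By definition, $\B_{p,q}(\zeta)=(KG)_J$, where
\begin{equation}\label{twist}
J=\frac{1}{p}\sum_{u,v=0}^{p-1}\zeta^{-uv}\tau^u \otimes \sigma^v=\sum_{u=0}^{p-1}\tau^u \otimes e_u, \qquad e_u:=\frac{1}{p}\sum_{v=0}^{p-1}\zeta^{-uv}\sigma^v.
\end{equation}
The $e_u$ are orthogonal idempotents with sum $1$, so $J^{-1}=\sum_u \tau^{-u} \otimes e_u$. They commute with $b$. Therefore, for $j \in \Z_q$,
\begin{equation}\label{comult}
\Delta_J(b^j)=\sum_{u=0}^{p-1}\tau^u b^j\tau^{-u} \otimes b^je_u=\sum_{u=0}^{p-1} b^{jr^u} \otimes b^je_u.
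\end{equation}

Let $\pi_1,\pi_2:KG \to KN$ be induced by the two projections of $G$. Since $\pi_1(\tau)=1$ and $\pi_2(e_u)=\delta_{u,0}$, both $\pi_1 \otimes \pi_1$ and $\pi_2 \otimes \pi_2$ send $J$ to $1 \otimes 1$. Hence $\pi_1$ and $\pi_2$ are surjective bialgebra maps from $\B_{p,q}(\zeta)$ to the ordinary group algebra $KN$.

\subsection{The obstruction to Hopf orders of $\B_{p,q}(\zeta)$}
The next statement contains \cite[Theorem 2.3]{CM1}.

\begin{theorem}\label{main}
Let $K$ be a field of characteristic zero containing a primitive $p$-th root of unity $\zeta$, and let $R$ be any subring of $K$. If $\B_{p,q}(\zeta)$ has a Hopf order over $R$, or merely a stable $R$-submodule, then $\frac{1}{p} \in R$. In particular, $\B_{p,q}(\zeta)$ has no Hopf order over a number ring.
\end{theorem}

\begin{proof}
Let $X$ be a stable $R$-submodule. Then $\overline{R}X$ is a stable $\overline{R}$-submodule. Moreover, if $1/p$ satisfies a monic equation of degree $d$ over $R$, then multiplying that equation by $p^{d-1}$ shows that $1/p \in R$. So we may assume that $R=\overline{R}$. \par\smallskip

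Let $\psi$ be the permutation character of $N$ on $\Z_q$, and define functionals on $\B_{p,q}(\zeta)$ by
$$\lambda(h)=\psi\big(t^{-1}\pi_1(h)\big), \qquad \mu(h)=\psi\big(t^{-1}\pi_2(h)\big).$$
Lemma \ref{translate}, applied to $\pi_1(X)$ and $\pi_2(X)$, shows that $\lambda$ and $\mu$ map $X$ into $R$. Hence $T_\lambda=(\id \otimes \lambda)\Delta_J$ and $T_\mu=(\id \otimes \mu)\Delta_J$ preserve $X$. \par\smallskip

We evaluate $\lambda$ and $\mu$ by counting fixed points. The map $t^{-1}s^v:z \mapsto r^vz-1$ has none for $v=0$ and exactly one for $0<v<p$. The translation $t^{j-1}$ has $q$ fixed points if $j=1$ in $\Z_q$ and none otherwise. Thus
$$\lambda(be_u)=\frac{1}{p}\sum_{v=1}^{p-1}\zeta^{-uv}=\delta_{u,0}-\frac{1}{p}, \qquad \mu(b^je_u)=q\,\delta_{j,1}\,\delta_{u,0}.$$
Substituting in \eqref{comult} gives
$$T_\lambda(b)=b-\frac{1}{p}\sum_{u=0}^{p-1}b^{r^u}, \qquad T_\mu(b^j)=q\,\delta_{j,1}\,b.$$
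In the last sum, $r^u=1$ only for $u=0$. Consequently,
$$T_\mu T_\lambda(b)=\Big(q-\frac{q}{p}\Big)b.$$
By Lemma \ref{eigen}, $q-\frac{q}{p} \in R$. Since $p$ divides $q-1$, we conclude that $\frac{1}{p}=\frac{q}{p}-\frac{q-1}{p} \in R$. The last assertion holds because $1/p$ is not an algebraic integer.
\end{proof}

\begin{corollary}
There is no number ring over which the complex Hopf algebra $\B_{p,q}(\zeta) \otimes_{\Q(\zeta)} \Co$ has a Hopf order.
\end{corollary}

\begin{proof}
Take $K=\Co$ in Theorem \ref{main}.
\end{proof}

\begin{remark}
When $\zeta \in R$, the condition $1/p \in R$ is also sufficient. In that case $J$ and $J^{-1}$ have coefficients in $R$, so $RG$ is a Hopf order of $\B_{p,q}(\zeta)$; compare \cite[Proposition 2.4]{CM2}.
\end{remark}

\subsection{The smallest example}
For $p=2$ and $q=3$ we have $N=S_3$, and $\B_{2,3}(-1)$ has dimension $36$. Formula \eqref{comult} reads
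$$\Delta_J(b)=b \otimes b\,\frac{1+\sigma}{2}+b^2 \otimes b\,\frac{1-\sigma}{2}.$$
A $3$-cycle fixes no point and a transposition fixes one, so $\lambda(b)=0$ and $\lambda(b\sigma)=1$. The computation in the proof becomes
$$b \ \overset{T_\lambda}{\longmapsto}\ \frac{b-b^2}{2} \ \overset{T_\mu}{\longmapsto}\ \frac{3}{2}\,b.$$

\begin{thebibliography}{CCM}

\bibitem[AM]{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to Commutative Algebra}. Addison-Wesley, 1969.

\bibitem[CCM]{CCM} G. Carnovale, J. Cuadra, and E. Masut, \emph{Non-existence of integral Hopf orders for twists of several simple groups of Lie type}. Publ. Mat. \textbf{68} (2024). arXiv:2108.12324.

\bibitem[CM1]{CM1} J. Cuadra and E. Meir, \emph{On the existence of orders in semisimple Hopf algebras}. Trans. Amer. Math. Soc. \textbf{368} (2016), 2547--2562. arXiv:1307.3269.

\bibitem[CM2]{CM2} J. Cuadra and E. Meir, \emph{Non-existence of Hopf orders for a twist of the alternating and symmetric groups}. J. London Math. Soc. (2) \textbf{100} (2019), 137--158. arXiv:1804.01121.

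\bibitem[CM3]{CM3} J. Cuadra and E. Meir, \emph{Existence of integral Hopf orders in twists of group algebras}. arXiv:2211.00097.

\bibitem[GN]{GN} C. Galindo and S. Natale, \emph{Simple Hopf algebras and deformations of finite groups}. Math. Res. Lett. \textbf{14} (2007), 943--954.

\bibitem[L]{L} R. G. Larson, \emph{Orders in Hopf algebras}. J. Algebra \textbf{22} (1972), 201--210.

\bibitem[Ma]{Ma} E. Masut, \emph{Arithmetic and representation theoretic properties of certain Hopf algebras}. Ph.D. thesis, Universit\`a degli Studi di Padova.

\end{thebibliography}

\end{document}
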